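\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\caA}{\mathcal{A}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Alt}{{\textstyle\bigwedge^{2}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sq}{Sq}

\title{A criterion for the onsiteability of higher-form symmetries}
\author{Claude}
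\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study finite $p$-form symmetries of quantum spin systems in $d$ dimensions. Feng, Chen, Hsin and Kobayashi conjectured that such a symmetry can be made on-site, using ancillas and a finite-depth circuit, exactly when it can be gauged in codimension $p$. We disprove this conjecture in every dimension $d\geq3$, and we prove a replacement for all $1\leq p<d$: a symmetry can be made on-site if and only if it can be gauged in the whole space after stacking with a member of an explicit finite family of Pauli symmetries. For $d>2p$ this family is trivial.
\end{abstract}

\tableofcontents

\section{Introduction}

A symmetry of a quantum spin system is \emph{on-site} if it acts on every spin separately. It is \emph{onsiteable} if it can be brought to this form by adding ancillas and conjugating with a finite-depth quantum circuit (FDQC). For a finite group acting on a spin chain, the only obstruction to onsiteability is the anomaly in $H^3(G,U(1))$ \cite{ElseNayak,SeifnashriShirley,BolsChains}. In any dimension, an ordinary finite symmetry is onsiteable exactly when it can be gauged \cite{SZJL}.

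This paper deals with the same question for higher-form symmetries \cite{GKSW}. Let $G$ be a finite abelian group. A $p$-form symmetry in $d$ spatial dimensions assigns to every closed $G$-labelled surface $z$ of dimension
\[
k=d-p
\]
a unitary $U(z)$ supported near $z$, in such a way that
\[
U(z)U(z')=U(z+z').
\]
Here onsiteability no longer implies gaugeability. The fermionic string operators of the toric code are products of Pauli matrices, and yet they are anomalous.

Feng, Chen, Hsin and Kobayashi \cite{FCHK} proposed that the right condition is \emph{higher gauging} \cite{RSS}. The operators $U(z)$ for which $z$ fills a fixed $k$-dimensional plane form an ordinary symmetry of that plane, and $p$-gauging means gauging this ordinary symmetry. The obstructions to doing so are the $p$-fold transgressions
\begin{equation}\label{eq:indices}
\Phi^p([\omega_{d+2-j}])\in H^{k+2-j}(BG,\mathrm{QCA}_{j-1}),\qquad j\geq0,
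\end{equation}
of the lattice anomaly indices of $U$. In this formula $\mathrm{QCA}_{j}$ is the group of classes of $j$-dimensional quantum cellular automata, and $\mathrm{QCA}_{-1}=U(1)$. The conjecture of \cite{FCHK} states that $U$ is onsiteable if and only if all the classes \eqref{eq:indices} vanish. It is proved there for $d=2$, $p=1$.

We show that it fails from $d=3$ on (Theorem \ref{thm:counter}).

\begin{center}
\begin{tcolorbox}[width=0.9\linewidth,colback=white,colframe=gray,title=Higher gauging does not imply onsiteability,fonttitle=\bfseries]
For every $d\geq3$ there is a $(d-2)$-form $\Z_2$ symmetry that is on-site on each coordinate plane after a circuit in that plane, but is not onsiteable.
\end{tcolorbox}
\end{center}

A second family of counterexamples has $G=\Z_N^3$, for any $N\geq2$, so the failure is not special to groups of even order. We then identify the onsiteable symmetries for all $G$, $d$ and $p$ (Theorem \ref{thm:main}).

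\begin{center}
\begin{tcolorbox}[width=0.9\linewidth,colback=white,colframe=gray,title=Criterion for onsiteability,fonttitle=\bfseries]
A $p$-form symmetry $U$ is onsiteable if and only if $U\otimes P_\lambda$ is gaugeable for one of the explicit Pauli symmetries $P_\lambda$. The label $\lambda$ is a bilinear form on $G$ if $k=p$, a homomorphism $G\to\Z_2$ if $k<p$ and $k$ is odd, and trivial in all other cases.
\end{tcolorbox}
\end{center}

In particular, a $1$-form symmetry in three or more dimensions is onsiteable exactly when it can be gauged in the usual sense.

Let us describe the proofs. The single-site factors of an on-site symmetry commute up to phases, and these phases determine the symmetry up to ancillas. The phases can be moved around locally by circuits. What remains is a character of one homotopy group of an exterior square, which can be expressed through the homology of $\RP^p$. This gives a short list of Pauli symmetries. Some of them are then removed by an explicit diagonal circuit.

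The obstruction missed by \eqref{eq:indices} sits where several surfaces meet. Take three half-planes with a common edge. Any two of them form a closed surface. We cut off the three resulting $\Z_2$ symmetries far from the edge, and obtain three symmetries of a spin chain. If the original symmetry is onsiteable, we can blend each of them with an on-site action near the edge. Its anomaly then splits into two contributions, one for each half-plane, so the three anomalies multiply to $1$. In our example each of them equals $-1$.

Several ingredients come from earlier work. That on-site $1$-form symmetries in two dimensions reduce to Pauli operators was shown in \cite{FCHK}. Pauli models built from higher cup products appear in \cite{Chen,FXKHC}. Circuits controlled by regular representations are used as in \cite{SeifnashriShirley,SZJL}. Cutting a circuit, and reading off the anomaly of the chain left along the cut, is the technique used for two-dimensional symmetric entanglers in \cite{Zhang,BolsEntanglers}, and the blends of \cite{BolsEntanglers} are the model for Section \ref{sec:blend}. Our first example decorates the lines where a membrane reverses orientation with fermionic strings. This is the known picture of fermionic loop excitations \cite{ChenHsin,FHH}. The Pauli realization of these loops in \cite{FXKHC} uses membrane operators of order four, which have order two only on a constrained subspace. Lattice anomalies of higher-form symmetries and cohomological criteria for gauging are developed in \cite{FKCR,Xue}, and transgression maps are computed in \cite{MRG}. Our proofs do not rely on a general definition of the lattice anomaly indices.

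The paper is organized as follows. Section \ref{sec:setup} contains the definitions and the main results. The criterion is proved in Section \ref{sec:classification}, and the two families of counterexamples are treated in Sections \ref{sec:membrane} and \ref{sec:cubic}. Appendix \ref{app:anomaly} recalls the anomaly of an involution on a spin chain, and Appendix \ref{app:topology} collects the facts from algebraic topology that we need.

\section{Setup and Main Results}\label{sec:setup}

Throughout, $G$ is a finite abelian group, $1\leq p\leq d-1$, and $k=d-p$. The word \emph{bounded} always means bounded uniformly over the lattice.

\subsection{Spin systems and circuits}

A spin system has a Hilbert space of bounded dimension at each site of $\Z^d$. We write $\caA$ for its quasi-local algebra and $\caA_Y$ for the observables supported in $Y$. Spins attached to an edge, a face or a simplex are counted as part of a nearby site. Spin systems are \emph{stacked} by taking tensor products site by site. Two spin systems with the same local dimensions are identified through single-site isomorphisms.

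A \emph{quantum cellular automaton} (QCA) is an automorphism of $\caA$ that enlarges supports by at most a fixed distance, its range. An \emph{FDQC} is a composition of finitely many layers, each of which conjugates by unitary gates with disjoint supports of bounded diameter. Its \emph{circuit range} is the sum over the layers of the largest gate diameter. Conjugation by a family of commuting unitaries of bounded diameter and bounded overlap is an FDQC.

\subsection{Grids}

A \emph{grid} is a polyhedral cell decomposition of $\R^d$ that is periodic under a finite index subgroup of $\Z^d$. We write $C_j$ for its finite $j$-chains with coefficients in $G$, and $Z_j\subset C_j$ for the cycles.

A homomorphism between chain groups is \emph{bounded} if it moves supports by a bounded distance. Balls are contractible, so by the method of acyclic carriers there is a bounded, augmentation preserving chain map between any two grids, and any two such maps differ by a bounded chain homotopy. We call these maps \emph{comparison maps}.

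Besides the cubical grid we use the standard triangulation $T$. Its simplices are the sequences $x_0<\dots<x_m$ in $\Z^d$, ordered componentwise, with $x_m-x_0\in\{0,1\}^d$. On the grid dual to a triangulation, $k$-chains are finitely supported $p$-cochains, and $k$-cycles are finitely supported $p$-cocycles. A symmetry ``on $T$'' is a symmetry on this dual grid. We write $\int$ for the oriented sum of a $d$-cochain over all $d$-simplices.

\subsection{Higher-form symmetries}

A \emph{$p$-form symmetry} is a homomorphism $U$ from $Z_k$ to the unitaries of $\caA$ such that $U(z)$ is supported within a bounded distance of $z$. The Gauss law operators of \cite{FCHK} are the values of $U$ on boundaries of single cells. Symmetries are stacked by $(U\otimes U')(z)=U(z)\otimes U'(z)$.

Since $1\leq k\leq d-1$, any infinite $k$-cycle $z$ agrees on a given ball with a finite cycle $z'$ supported in a slightly larger ball. Setting $\beta_z=\Ad U(z')$ on observables deep inside the ball defines a QCA $\beta_z$ whose range is bounded independently of $z$. The map $z\mapsto\beta_z$ is a homomorphism.

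\subsubsection{On-site symmetries and stable equivalence}

We call $U$ \emph{on-site} if every $U(z)$ is a tensor product of single-site unitaries. We call it \emph{linear} if $U(z)=\bigotimes_xu_x(z)$, where each $u_x$ is a representation of the whole chain group $C_k$ that depends only on the cells within a bounded distance of $x$. The trivial symmetry $1$ is linear. So is the \emph{regular symmetry} $R$, which has a copy of $\C[G]$ on each $k$-cell and acts by $R(z)\ket a=\ket{a+z}$.

Two symmetries are \emph{equivalent}, $U\cong U'$, if an FDQC $\alpha$ satisfies $\alpha(U(z))=U'(z)$ for all $z$. They are \emph{stably equivalent}, $U\sim U'$, if $U\otimes L\cong U'\otimes L'$ for some linear $L,L'$. Stable equivalence is an equivalence relation, and it is compatible with stacking.

A symmetry $U$ is \emph{onsiteable} if $U\otimes O\cong O'$ for some on-site symmetries $O$ and $O'$.

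\begin{remark}
Several variants lead to the same notion. If a QCA $\alpha$ makes $U\otimes O$ on-site, then so does the FDQC $\alpha\otimes\alpha^{-1}$ \cite{ANW} after adding a copy of the system with trivial symmetry. If $O'$ factorizes only over blocks of bounded size, we can move the spins of each block to one site by swapping them with ancillas. Finally, Theorem \ref{thm:main} shows that $O$ can always be taken linear.
\end{remark}

\subsubsection{Gauging and higher gauging}

We call $U$ \emph{gaugeable} if, for some linear $L$, the symmetry $U\otimes L$ extends to a homomorphism $V$ on all of $C_k$, with $V(a)$ a unitary supported within a bounded distance of $a$. This is what one needs to impose a Gauss law. Indeed, place a gauge field on the $(k-1)$-cells and combine $V(a)$ with the shift of this field by $\partial a$. The result is a representation of $C_k$ by commuting local gauge transformations, and it reduces to the symmetry on cycles.

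Let $\zeta$ be an infinite integral cycle representing a coordinate $k$-plane. Then $g\mapsto\beta_{g\zeta}$ is an ordinary symmetry of the $k$-dimensional spin system formed by the sites near that plane. We call $U$ \emph{onsiteable on planes} if, for every coordinate $k$-plane, this ordinary symmetry is conjugate to an on-site representation of $G$ by an FDQC of that system, after stacking with an on-site representation. Such a symmetry is $p$-gaugeable, and the obstructions \eqref{eq:indices} vanish for it.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item $U$ is gaugeable if and only if $U\sim1$.
\item If $f,f'$ are comparison maps to the grid of $U$, then $U\circ f\sim U\circ f'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be a homomorphism from $C_k$ to local unitaries, with $V(a)$ supported near $a$. Stack with the spin system of $R$. The gates $\sum_gV(g\sigma)\otimes\ket g\bra g_\sigma$, one for each $k$-cell $\sigma$, commute. They define an FDQC $\gamma_V$ with
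\[
\gamma_V\bigl(A\otimes R(z)\bigr)=AV(z)\otimes R(z)
\]
for every $A$ that commutes with the image of $V$.

If $V$ extends $U\otimes L$, this gives $1\otimes R\cong U\otimes L\otimes R$, so $U\sim1$. Conversely, linear symmetries extend to $C_k$ by definition, and an FDQC transports such an extension. This proves item 1.

For item 2, write $f'-f=\partial h+h\partial$ with $h$ bounded, and put $V(a)=U(\partial ha)$. Then $\gamma_V$ maps $U(fz)\otimes R(z)$ to $U(f'z)\otimes R(z)$.
\end{proof}

Composition with a comparison map preserves on-site symmetries, linear symmetries and equivalences. By item 2, it therefore identifies the stable equivalence classes on any two grids, and it respects onsiteability and gaugeability. We use this identification without further comment.

\subsection{Pauli symmetries}

We work on $T$, with a copy of $\C[G]$ on every $p$-simplex. Let $f(z,a)$ be an $\R/\Z$-valued $d$-cochain whose value on a simplex is a biadditive function of the restrictions of the $p$-cochains $z$ and $a$ to that simplex. Suppose that $\int f(z,z')$ is symmetric in the finite cocycles $z,z'$. We set
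\begin{equation}\label{eq:pauli}
P_f(z)\ket a=e^{2\pi\ii\left(\kappa(z)+\int f(z,a)\right)}\ket{a+z}.
\end{equation}
These operators commute. A symmetric $U(1)$-valued $2$-cocycle on an abelian group is a coboundary, so the constants $\kappa(z)$ can be chosen to make $P_f$ a homomorphism. Two choices differ by a character of $Z_k$, and Lemma \ref{lem:data} shows that they give stably equivalent symmetries. Each $P_f(z)$ is a product of clock and shift matrices, so $P_f$ is on-site.

We define a finite abelian group $\Pi=\Pi(G,d,p)$, and a cochain $f_\lambda$ for each $\lambda\in\Pi$, as follows:
\[
\begin{array}{lll}
k=p: & \Pi=\Hom(G\otimes G,\R/\Z), & f_\lambda(z,a)=\lambda(z\cup a),\\[2pt]
k<p,\ k\text{ odd}:\quad & \Pi=\Hom(G,\Z_2), & f_\lambda(z,a)=\tfrac12\,\lambda(z)\cup_{p-k}\lambda(a),\\[2pt]
\text{otherwise}: & \Pi=0, & f_0=0.
\end{array}
\]
The symmetry condition holds in the first case because finite $p$-cocycles are coboundaries of finite cochains, and in the second case by \eqref{eq:steenrod}. We write $P_\lambda=P_{f_\lambda}$. In field theory terms, these are the standard models for the anomalies $\lambda(B\cup B)$ and $\frac12\Sq^{k+1}\lambda(B)$, where $B$ is the background field. We will not use this interpretation.

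\subsection{Main results}

\begin{theorem}[Criterion for onsiteability]\label{thm:main}
For a $p$-form symmetry $U$, the following are equivalent:
\begin{enumerate}
\item $U$ is onsiteable;
\item $U\sim P_\lambda$ for some $\lambda\in\Pi(G,d,p)$;
\item $U\otimes P_\lambda$ is gaugeable for some $\lambda\in\Pi(G,d,p)$.
\end{enumerate}
The stable equivalence classes of onsiteable symmetries form a finite abelian group under stacking, and $\lambda\mapsto[P_\lambda]$ is a homomorphism onto this group.
\end{theorem}

\begin{corollary}
Suppose that $d>2p$, or that $d<2p$ and $k$ is even, or that $d<2p$ and $|G|$ is odd. Then a $p$-form symmetry is onsiteable if and only if it is gaugeable.
\end{corollary}

\begin{theorem}[Higher gauging does not imply onsiteability]\label{thm:counter}
In each of the following cases there is a $p$-form symmetry that is onsiteable on planes but not onsiteable:
\begin{enumerate}
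\item $d\geq3$, $p=d-2$ and $G=\Z_2$;
\item $p\geq1$, $d=3p+1$ and $G=\Z_N^3$, for any $N\geq2$.
\end{enumerate}
\end{theorem}

The proofs of the two theorems are independent. Theorem \ref{thm:main} reduces onsiteability to gaugeability. We do not compute the kernel of $\lambda\mapsto[P_\lambda]$, and we do not address the description of gaugeability by cohomological indices.

\section{Classification of on-site symmetries}\label{sec:classification}

\subsection{Commutator data}

Let $O(z)=\bigotimes_xu_x(z)$ be on-site. The automorphisms $\Ad u_x(z)$ form a representation of the abelian group $Z_k$. Hence
\[
u_x(z)u_x(z')=e^{2\pi\ii\,b_x(z,z')}\,u_x(z')u_x(z)
\]
for an alternating biadditive form $b_x$ with values in $\R/\Z$. It depends only on the restrictions of $z,z'$ to a bounded neighbourhood of $x$. Since the $O(z)$ commute, $\sum_xb_x=0$.

More generally, a \emph{commutator datum} is a family of alternating forms on $Z_k$ with sum zero, in which each form is attached to a site and depends only on a bounded neighbourhood of that site. We allow a bounded number of forms per site. Two data are \emph{equivalent} if they are related by finitely many steps of the following kinds: adding up forms attached to the same site, the reverse of this, and moving all forms by bounded distances.

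\begin{lemma}\label{lem:data}
Every commutator datum is, after adding up the forms at each site, the datum of an on-site symmetry. On-site symmetries with equivalent data are stably equivalent. An on-site symmetry with $b_x=0$ for all $x$ is linear.
\end{lemma}

\begin{proof}
Each form $b$ of the datum factors through a group $Q$ of bounded order, namely the group of restrictions of cycles to a bounded region. Decomposing $Q$ into cyclic groups, we can write $b(y,y')=f(y,y')-f(y',y)$ with $f$ biadditive. The operators $u(y)\ket{y'}=e^{2\pi\ii f(y,y')}\ket{y+y'}$ on $\C[Q]$ then have commutator form $b$. Take the tensor product over all forms of the datum. This is a projective representation of $Z_k$ by commuting operators, so it can be rephased to a homomorphism.

Next suppose that $b_x=0$ for all $x$. Then each $u_x$ can be rephased to a representation of the corresponding group $Q$. It is a sum of characters, so it extends to all chains in the same bounded region. Now $O$ differs from $\bigotimes_xu_x$ by a character of $Z_k$. This character extends to $C_k=\bigoplus_\sigma G$, where it is a product over cells. Absorbing its factors into the $u_x$ shows that $O$ is linear.

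The complex conjugate $\overline O$ in a product basis has datum $(-b_x)$. If $O$ and $O'$ have the same forms at every site, then $\overline{O'}\otimes O'$ and $O\otimes\overline{O'}$ are both linear. Therefore
\[
O\sim O\otimes\overline{O'}\otimes O'\sim O'.
\]
It remains to treat moves. In the realization above, every form has its own tensor factor. To move the form, put an ancilla of the same dimension with trivial symmetry at the target site, and swap the two. These swaps form an FDQC.
\end{proof}

\subsection{Reduction to a universal cohomology group}

For a simplex $s$, let $E(s)=\Alt Z^p(s;G)$. Its characters are the alternating forms on the $p$-cocycles of $s$. We regard cochains as alternating functions of the vertices, so that $E$ is functorial for all simplicial maps, whether or not they preserve an order. The groups $E(\Delta^m)$ form a simplicial abelian group $E$. We write $NE$ for its normalized chain complex, with homology $\pi_*E$, and
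\[
\mathcal H=H^d\bigl(\Hom(NE,\R/\Z)\bigr)=\Hom(\pi_dE,\R/\Z).
\]

Let $S$ be $T$ or a dilation of $T$ by an integer. Let $\Gamma_S$ be the group of finitely supported families $(e_s)_{s\in S}$, with $e_s\in E(s)$, that are compatible with restriction to faces. Let $\Gamma_S^0$ be the subgroup generated by the families $(z|_s\wedge z'|_s)_s$, where $z,z'$ are finite $p$-cocycles of $S$. Neither group refers to an order.

A total order on the vertices identifies each $d$-simplex $s$ with $\Delta^d$. We write $\epsilon(s)=\pm1$ for the resulting orientation. On $T$, the default is the lexicographic order, which refines the componentwise one.

\begin{lemma}\label{lem:gamma}
For any total order, the map $e\mapsto\bigl[\sum_{\dim s=d}\epsilon(s)e_s\bigr]$ induces an isomorphism $\Gamma_S/\Gamma_S^0\to\pi_dE$.
\end{lemma}

\begin{proof}
An element of $\Gamma_S$ is a finitely supported simplicial map $S\to E$. By the Dold--Kan correspondence, this is the same as a cycle of degree zero in $C_c^\bullet(S;\Z)\otimes NE$. Integration is a chain homotopy equivalence from $C_c^\bullet(S;\Z)$ to $\Z$, placed in degree $d$. So the stated map is onto, and its kernel consists of the boundaries.

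Put $\widetilde E(s)=\Alt C^{p-1}(s;G)$. The coboundary gives a surjection $\widetilde E\to E$. The simplicial group $C^{p-1}(\Delta^\bullet;G)$ is contractible, and hence so is $\widetilde E$. By surjectivity every boundary for $E$ lifts to a cycle for $\widetilde E$, and by contractibility every cycle for $\widetilde E$ is a boundary. The kernel is therefore the image of the finitely supported compatible families with values in $\widetilde E$.

Now $C^{p-1}(s;G)$ is a direct sum over the $(p-1)$-faces of $s$, and the restriction maps are coordinate projections. A compatible family in $\widetilde E$ thus amounts to one coefficient for each pair of $(p-1)$-simplices that lie in a common simplex. In particular it comes from an element of $\Alt C_c^{p-1}(S;G)$. So the kernel is generated by the families $\delta y\wedge\delta y'$, with $y,y'$ finite cochains. Since $H_c^p(\R^d;G)=0$, it equals $\Gamma_S^0$.
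\end{proof}

Let $b\in\Hom(N_dE,\R/\Z)$ be a cocycle. By Lemma \ref{lem:gamma}, the forms $\epsilon(s)\,b(z|_s,z'|_s)$, indexed by the $d$-simplices of $T$, sum to zero. We write $O_b$ for an on-site symmetry with this datum.

\begin{proposition}\label{prop:universal}
The stable equivalence class of $O_b$ depends only on $[b]\in\mathcal H$, and $O_b\otimes O_{b'}\sim O_{b+b'}$. Every on-site symmetry on $T$ is stably equivalent to some $O_b$.
\end{proposition}

\begin{proof}
Call a datum on $S$ \emph{simplicial} if each of its forms depends only on the restrictions to one $d$-simplex. After moving and adding forms, it has one form $b_s$ for each $d$-simplex $s$. It defines a character $e\mapsto\sum_sb_s(e_s)$ of $\Gamma_S/\Gamma_S^0$.

We claim that simplicial data with the same character are equivalent. Two $d$-simplices with a common face are joined by a sequence of $d$-simplices containing that face, in which consecutive ones share a $(d-1)$-face. Therefore $\Gamma_S$ is the kernel of the map
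\[
\bigoplus_{\dim s=d}E(s)\longrightarrow\bigoplus_{\dim t=d-1}E(t)
\]
that takes the difference of the two restrictions to each $t$. As $\R/\Z$ is injective, a family $(b_s)$ that vanishes on $\Gamma_S$ has the form $b_s=\sum_{t\subset s}\pm c_t$, where each $c_t$ occurs once with each sign. Moving the two copies of $c_t$ to the same site cancels them. This proves the claim. The character of $O_b$ is $[b]$, so the first statement follows from Lemma \ref{lem:data}.

Now let $O$ be any on-site symmetry on $T$, and let $S$ be the dilation of $T$ by a large integer $M$. For a vertex $x$ of $T$, let $\pi(x)$ be a vertex of $S$ at which the barycentric coordinate of $x$ is largest. That coordinate is at least $1/(d+1)$, and barycentric coordinates of $S$ have Lipschitz constant $\mathcal O(1/M)$. Fix a radius $r$. For $M$ large enough, $\pi$ maps all vertices within distance $r$ of any point $y$ into the smallest simplex of $S$ containing $y$.

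Hence $\pi:T\to S$ is simplicial. It is at bounded distance from the identity, so it has degree one and $\pi^*$ is a comparison map. We take $r$ so large that the datum of $O\circ\pi^*$ is simplicial.

The map $\pi^*:\Gamma_S/\Gamma_S^0\to\Gamma_T/\Gamma_T^0$ is an isomorphism. To see this, order the vertices of $S$, and order those of $T$ so that $\pi$ is monotone. Since $\pi$ has degree one, $\pi^*$ then intertwines the two isomorphisms of Lemma \ref{lem:gamma}.

It follows that the character of $O\circ\pi^*$ is the pullback of a character of $\Gamma_T/\Gamma_T^0$. Returning to the default order, we represent the latter by a cocycle $b$. Then $O\circ\pi^*$ and $O_b\circ\pi^*$ have the same character, so they are stably equivalent. By Lemma \ref{lem:basic}, $O\sim O_b$.
\end{proof}

The forms of the Pauli symmetry \eqref{eq:pauli} are attached to $p$-simplices, and each is a sum of contributions of the adjacent $d$-simplices. Moving these contributions to the $d$-simplices gives
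\begin{equation}\label{eq:pauli-datum}
P_f\sim O_b\qquad\text{for}\qquad b(z,z')=f(z,z')-f(z',z),
\end{equation}
whenever $f$ is given by the same formula on all ordered simplices and $b$ is a cocycle.

\subsection{Generators of the universal group}

Write $G=\bigoplus_j\Z_{n_j}$, and let $z_j$ be the components of $z$. For $k\leq p$ we put $q=p-k$ and
\[
b_{jl}(z,z')=z_j\cup_qz'_l-z'_j\cup_qz_l .
\]

\begin{lemma}\label{lem:generators}
If $k>p$, then $\mathcal H=0$. Otherwise $\mathcal H$ is generated by the classes of
\begin{enumerate}
\item $b_{jl}/\gcd(n_j,n_l)$ with $j\leq l$, if $k=p$;
\item $b_{jj}/2$ with $n_j$ even, if $k<p$ and $k$ is odd;
\item $b_{jj}/n_j$ with $n_j$ even, if $k<p$ and $k$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F=Z^p(\Delta^\bullet;\Z)$, a simplicial free abelian group. Then
\begin{equation}\label{eq:split}
E=\bigoplus_j\bigl(\Alt F\bigr)\otimes\Z_{n_j}\ \oplus\ \bigoplus_{j<l}F\otimes F\otimes\Z_{\gcd(n_j,n_l)}.
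\end{equation}
For a simplicial group $M$, we abbreviate $H^m(\Hom(NM,A))$ by $H^m(M;A)$.

By the Eilenberg--Zilber theorem, $H^m(F\otimes F;\Z_n)$ vanishes for $m\neq2p$, and the cup product generates it for $m=2p$. This accounts for the summands with $j<l$.

For the other summands, Lemma \ref{lem:RP} and the universal coefficient theorem give
\[
H^d\bigl(\Alt F;\Z_n\bigr)=
\begin{cases}
0,&k>p,\\
\Z_n,&k=p\text{ odd},\\
\Hom(\Z_2,\Z_n),&k<p\text{ odd},\\
\Ext(\Z_2,\Z_n),&k\leq p\text{ even}.
\end{cases}
\]
Let $k\leq p$, and consider the integral form $b(z,z')=z\cup_qz'-z'\cup_qz$. By \eqref{eq:steenrod}, it is a cocycle if $k$ is even or $k=p$, and it is always a cocycle modulo $2$.

Its class in $H^d(\Alt F;\Z_2)$ is nonzero. Indeed, modulo $2$ we have $b=\delta(z\cup_{q+1}z')$. Suppose that also $b=\delta c$ with $c$ alternating. Then $z\cup_{q+1}z'+c$ is a bilinear cocycle of degree $d-1<2p$, so it is a coboundary. Setting $z'=z$, we find that $\Sq^{k-1}z=z\cup_{q+1}z$ vanishes in the cohomology of $K(\Z_2,p)$. This is false, since $0\leq k-1\leq p$.

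If $k<p$ is odd, it follows that $(n/2)\,b$ generates $\Hom(\Z_2,\Z_n)$ for even $n$. If $k$ is even, $b$ is the nonzero element of $H^d(\Alt F;\Z)=\Ext(\Z_2,\Z)$, so its reduction generates $\Ext(\Z_2,\Z_n)$. Both groups vanish for odd $n$.

If $k=p$ is odd, $b$ is an odd multiple of a generator of $H^d(\Alt F;\Z)=\Z$. By graded commutativity, its image in $H^d(F\otimes F;\Z)=\Z$ is twice a generator. The multiple is therefore $\pm1$.
\end{proof}

\subsection{Disentangling the even classes}

The generators in item 3 of Lemma \ref{lem:generators} do not give new stable equivalence classes.

\begin{lemma}\label{lem:even}
Let $k<p$ be even, let $G=\Z_n$ with $n$ even, and let $f(z,a)=\frac1n\,z\cup_qa$. Then $P_f\sim1$.
\end{lemma}

\begin{proof}
For a finite integral $p$-cochain $u$, define elements of $\R/\Z$ by
\[
\theta_0(u)=\frac1{2n}\int\bigl(u\cup_qu+u\cup_{q+1}\delta u\bigr),\qquad
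\theta_1(u)=\frac12\int\Bigl\lfloor\frac{\delta u}{n}\Bigr\rfloor\cup_{q+2}\delta u .
\]
The floor is taken on each ordered simplex. Put $\theta=\theta_0+\theta_1$.

Let $y$ be a finite integral lift of a cocycle modulo $n$, so that $\delta y=nc$ with $\delta c=0$. Since $q\equiv p$ modulo $2$, integrating the formula \eqref{eq:steenrod} for $\delta(y\cup_{q+1}u)$ gives
\[
\int\bigl(u\cup_qy+y\cup_{q+1}\delta u\bigr)=\int\bigl(y\cup_qu-(-1)^p\,\delta y\cup_{q+1}u\bigr).
\]
Hence, modulo $1$,
\begin{align*}
\theta_0(u+y)-\theta_0(u)-\theta_0(y)
&=\frac1n\int y\cup_qu+\frac12\int\bigl(u\cup_{q+1}c+c\cup_{q+1}u\bigr)\\
&=\frac1n\int y\cup_qu+\frac12\int c\cup_{q+2}\delta u .
\end{align*}
The second equality is \eqref{eq:steenrod} for $\delta(c\cup_{q+2}u)$, taken modulo $2$. Because $n$ is even, $\theta_1(u+y)-\theta_1(u)=\frac12\int c\cup_{q+2}\delta u$. Adding the two identities, we get
\begin{equation}\label{eq:theta}
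\theta(u+y)-\theta(u)=\frac1n\int y\cup_qu+\theta_0(y).
\end{equation}

If $y$ is divisible by $n$, the right-hand side vanishes in $\R/\Z$, again because $n$ is even. So $\theta$ is a function of the $\Z_n$-valued cochain $a=u\bmod n$. Using lifts with values in $\{0,\dots,n-1\}$, it is a sum of terms that each depend on $a$ in one $d$-simplex. Conjugation by $e^{2\pi\ii\theta(a)}$ is therefore an FDQC with diagonal gates.

By \eqref{eq:theta}, this FDQC maps $R(z)$ to $P_f(z)$ up to a phase that depends only on $z$. The phase is a character of $Z_k$, so $P_f\sim R\sim1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Let $b_\lambda$ be the antisymmetrization of $f_\lambda$. Then $P_\lambda\sim O_{b_\lambda}$ by \eqref{eq:pauli-datum}.

The map $\lambda\mapsto[b_\lambda]\in\mathcal H$ is additive. This is clear for $k=p$. For odd $k<p$, the summands of \eqref{eq:split} with $j<l$ do not contribute to $\mathcal H$. So $[b_\lambda]$ is the sum of the classes $[b_{jj}/2]$ over those $j$ for which $\lambda$ is nonzero on $\Z_{n_j}$, and this is additive in $\lambda$.

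By Lemma \ref{lem:generators}, the map $\lambda\mapsto[b_\lambda]$ is onto unless $k<p$ is even. In that case $O_b\sim1$ for each generator $b$, by Lemma \ref{lem:even} composed with the projection $G\to\Z_{n_j}$. Proposition \ref{prop:universal} now shows that $P_\lambda\otimes P_\mu\sim P_{\lambda+\mu}$, that $P_0\sim1$, and that every on-site symmetry is stably equivalent to some $P_\lambda$.

Suppose that $U\otimes O\cong O'$ with $O,O'$ on-site. Since $O\otimes\overline O$ is linear, $U\sim O'\otimes\overline O$. The right-hand side is on-site, so item 1 implies item 2. The converse holds because $P_\lambda$ and all linear symmetries are on-site. Finally, $U\sim P_\lambda$ if and only if $U\otimes P_{-\lambda}\sim1$. By Lemma \ref{lem:basic}, items 2 and 3 are equivalent.
\end{proof}

\section{A membrane symmetry that is not onsiteable}\label{sec:membrane}

In this section we prove item 1 of Theorem \ref{thm:counter}. We take $d\geq3$, $k=2$, $G=\Z_2$ and the cubical grid. Chains are identified with sets of cells.

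\subsection{The model}

We start from the usual representation of fermionic hopping operators by spins \cite{Wosiek,LevinWen}. Each vertex $v$ carries $\C^{2^d}$, with anticommuting self-adjoint unitaries $\gamma_{v,e}$, one for each of the $2d$ edges $e$ at $v$. For an edge $e$ with endpoints $v,v'$, put $t_e=\gamma_{v,e}\otimes\gamma_{v',e}$. Then $t_e^2=1$, and the operators of two distinct edges anticommute if the edges share a vertex and commute otherwise.

For a finite set $c$ of edges, let $t(c)$ be the product of its $t_e$, which is defined up to sign. If $c$ is a cycle, every vertex meets an even number of its edges, so $t(c)$ commutes with all $t_e$. We can therefore choose phases so that $\Psi(c)\propto t(c)$ is a homomorphism on finite $1$-cycles. For a face $\sigma$, we put $W_\sigma=\Psi(\partial\sigma)$.

Each face also carries a qubit, with basis $\ket{a_\sigma}$ and flip operator $X_\sigma$. Give edges and faces their standard orientations. For a $2$-chain $a$, let $\tilde a$ be its integral lift with values in $\{0,1\}$, and define the $1$-chain
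\[
\eta(a)=\lfloor\partial\tilde a/2\rfloor\bmod2 .
\]
If $z$ is a cycle, then $\partial\tilde z$ is even and $\eta(z)$ is a cycle. Writing $az$ for the intersection of $a$ and $z$, we have $\widetilde{a+z}=\tilde a+\tilde z-2\widetilde{az}$. Hence $\eta(a+z)-\eta(a)=\eta(z)+\partial(az)$ is a cycle as well.

For a finite cycle $z$, we define
\begin{equation}\label{eq:model}
U(z)=\sum_a\Psi\bigl(\eta(a+z)-\eta(a)\bigr)\otimes\ket{a+z}\bra a=\Psi(\eta(z))\prod_{\sigma\in z}M_\sigma,
\qquad M_\sigma=X_\sigma W_\sigma^{a_\sigma}.
\end{equation}
The first expression shows that $U$ is a homomorphism, and the second that $U(z)$ is supported near $z$. So $U$ is a $(d-2)$-form symmetry. The $M_\sigma$ commute with each other and with all $t_e$, and $M_\sigma^2=W_\sigma$.

\subsection{Disentangling the symmetry on a plane}

\begin{lemma}\label{lem:plane}
Let $z$ be a coordinate plane. There is an FDQC $\mathcal D$ supported on this plane such that $\beta_z=\mathcal D\circ\Ad\bigl(\prod_{\sigma\in z}X_\sigma\bigr)\circ\mathcal D^{-1}$.
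\end{lemma}

\begin{proof}
The faces of the plane are coherently oriented, so $\eta(z)=0$ and $\beta_z=\prod_{\sigma\in z}\Ad M_\sigma$.

Write $W_\sigma=\bigotimes_{v\in\sigma}w_{v,\sigma}$. Here $w_{v,\sigma}=\pm\ii\gamma_{v,e}\gamma_{v,e'}$, where $e,e'$ are the two edges of $\sigma$ at $v$. Colour the faces of the plane like a chessboard. At a vertex $v$, number the four faces cyclically so that $1$ and $3$ are black, and put
\[
u_v(a)=w_1^{a_1}w_3^{a_3}w_2^{a_2}w_4^{a_4}.
\]
Multiplying the black faces first, we get $\prod_\sigma W_\sigma^{a_\sigma}=\bigotimes_vu_v(a)$.

Let $\bar a$ be the configuration with all bits flipped. The $w_j$ of adjacent faces anticommute, those of opposite faces commute, and $w_1w_3w_2w_4$ is a phase $c_v$. Therefore
\[
u_v(\bar a)u_v(a)=c_v(-1)^{(a_1+a_3)(a_2+a_4)}.
\]
Call an edge a wall if its two faces in the plane carry different bits. Let $m_v(a)$ be the number of horizontal walls at $v$ minus the number of vertical walls at $v$. The sign above is $-1$ exactly when a single straight wall passes through $v$, and then $m_v=\pm2$. In all other cases $m_v=0$.

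Let $\epsilon_v=\pm1$ be the parity of $v$, and set
\[
u'_v(a)=c_v^{-1/2}\,e^{\ii\pi\epsilon_vm_v(a)/4}\,u_v(a).
\]
Since $m_v(\bar a)=m_v(a)$, we have $u'_v(\bar a)u'_v(a)=1$. Each edge contributes to $\sum_v\epsilon_vm_v$ with opposite signs at its two ends. So the extra phases cancel, and
\[
\beta_z=\Ad\Bigl(\prod_\sigma X_\sigma\Bigr)\circ\prod_v\Ad u'_v ,
\]
where $u'_v$ acts at $v$ and is controlled by the four adjacent qubits.

Define $D_v(a)=1$ if $a_1=0$, and $D_v(a)=u'_v(\bar a)$ if $a_1=1$. In both cases $D_v(\bar a)D_v(a)^{-1}=u'_v(a)$. The controlled gates $D_v$ commute, and $\mathcal D=\prod_v\Ad D_v$ has the required property.
\end{proof}

\subsection{Three symmetries of a spin chain}

We call the last coordinate the \emph{height}, and the corresponding coordinate line the \emph{axis}. Let $H_1,H_2,H_3$ be the half-planes that extend from the axis in the directions $e_1$, $e_2$ and $-e_1$. For $j\neq l$, the sum $z_{jl}=H_j+H_l$ is an infinite cycle. Each half-plane is coherently oriented, so $\eta(z_{jl})$ is either zero or the axis.

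Let $B_\rho$ be the tube of sites within distance $\rho$ of the axis. Any subset of a tube is a spin chain, indexed by height. We now cut off $\beta_{z_{jl}}$ at a large distance $L$ from the axis, in such a way that it remains an involution.

Let $\ell_j$ be the vertical line in $H_j$ at distance $L$ from the axis. Put an additional qubit $\ket{g_e}$ on each edge of $\ell_j$. For a finite interval $I$ of heights, number the edges of $\ell_j$ in $I$ by $1,\dots,n$ from bottom to top, and define
\[
Q_j^I=\sum_g\ii^{N(g)}\,t_1^{g_1}\cdots t_n^{g_n}\otimes\ket{\bar g}\bra g,
\qquad N(g)=\sum_{e=1}^{n-1}g_e(1-g_{e+1}).
\]
Only consecutive $t_e$ anticommute, so
\[
t_1^{\bar g_1}\cdots t_n^{\bar g_n}\,t_1^{g_1}\cdots t_n^{g_n}=(-1)^{N(g)}\,t_1\cdots t_n .
\]
Also $N(\bar g)=N(g)-g_1+g_n$. Together these give
\begin{equation}\label{eq:Qsquare}
(Q_j^I)^2=t_1\cdots t_n\;\ii^{\,g_n-g_1}.
\end{equation}

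Let $\Sigma^I_{jl}$ be the set of faces of $z_{jl}$ that lie between $\ell_j$ and $\ell_l$ and have height in $I$. Let $\eta^I_{jl}$ be the part of $\eta(z_{jl})$ with height in $I$. We define
\[
T_{jl}^I=t(\eta^I_{jl})\;Q_j^I\;Q_l^I\prod_{\sigma\in\Sigma_{jl}^I}M_\sigma .
\]
The four factors commute.

Each factor is a circuit of bounded depth whose gates, away from the ends of $I$, do not depend on $I$. For $Q_j^I$ this follows by collecting the even and the odd edges, which produces only controlled-$Z$ gates on neighbouring qubits. As $I$ increases to $\Z$, the automorphisms $\Ad T_{jl}^I$ therefore converge to a QCA $\tau_{jl}$. Its range is bounded independently of $L$. It agrees with $\beta_{z_{jl}}$ on $B_{L-C}$ and is the identity outside $B_{L+C}$, for a constant $C$.

Recall the anomaly $\Omega\in\{\pm1\}$ of an involution on a spin chain from Appendix \ref{app:anomaly}.

\begin{lemma}\label{lem:minus}
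Each $\tau_{jl}$ is an involution, and $\Omega(\tau_{jl})=-1$.
\end{lemma}

\begin{proof}
Let $h$ and $h'$ be the horizontal paths from $\ell_j$ through the axis to $\ell_l$, at the bottom and at the top of $I$. The square of $t(\eta_{jl}^I)$ is a scalar. The square of $\prod M_\sigma$ is $\Psi(\partial\Sigma^I_{jl})$, and $\partial\Sigma^I_{jl}$ consists of $h$, $h'$ and the two segments of $\ell_j$ and $\ell_l$. The contributions of these two segments cancel against \eqref{eq:Qsquare}. Hence
\[
(T_{jl}^I)^2\propto FF',\qquad F=t(h)\;\ii^{-g_{j,1}-g_{l,1}},
\]
where $g_{j,1}$ and $g_{l,1}$ are the lowest bits on the two segments, and $F'$ is supported at the top of $I$.

It follows that $\tau_{jl}^2=\id$. Sending only the top of $I$ to infinity gives a restriction $\tau^+$ of $\tau_{jl}$ to a half-line, with $(\tau^+)^2=\Ad F$. We compute $\tau^+(F)$.

The $M_\sigma$ commute with $F$. So does $t(\eta^I_{jl})$, because the lowest edge of the axis in $I$ meets exactly two edges of $h$ and the other edges meet none.

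The lowest edge of $\ell_j$ in $I$ meets exactly one edge of $h$. Write $g=g_{j,1}$. Conjugation by the controlled $t_e$ in $Q_j^I$ multiplies $t(h)$ by $(-1)^g$, and the flip then replaces $g$ by $1-g$:
\[
t(h)\,\ii^{-g}\ \longmapsto\ t(h)\,\ii^{\,g}\ \longmapsto\ t(h)\,\ii^{\,1-g}.
\]
So $Q_j^I$ multiplies $F$ by $\ii$. The same holds for $Q_l^I$. We conclude that $\tau^+(F)=-F$.
\end{proof}

\subsection{Blending with an on-site symmetry}\label{sec:blend}

\begin{lemma}\label{lem:blend}
If $U$ were onsiteable, then $\Omega(\tau_{12})\,\Omega(\tau_{13})\,\Omega(\tau_{23})=1$ for all large $L$.
\end{lemma}

\begin{proof}
Suppose that an FDQC $\alpha$ maps $U\otimes O$ to $O'$, with $O$ and $O'$ on-site. We let $\alpha$ and these symmetries act trivially on the additional qubits $g_e$. Write $\beta_{jl}$ and $\beta'_{jl}$ for the automorphisms that $U\otimes O$ and $O'$ assign to $z_{jl}$. Then $\alpha\circ\beta_{jl}\circ\alpha^{-1}=\beta'_{jl}$.

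Let $r$ be larger than the circuit range of $\alpha$, the ranges of the $\tau_{jl}$, and all the locality constants of the symmetries. It can be chosen independently of $L$, and we take $L\gg r$.

Let $\hat\tau_{jl}$ be the stack of $\tau_{jl}$ with the on-site action of $O$ for $z_{jl}$, restricted to $B_L$. Let $\alpha_L$ be the FDQC obtained by keeping the gates of $\alpha$ that are supported in $B_{L/2}$. Consider the involution
\[
\rho_{jl}=\alpha_L\circ\hat\tau_{jl}\circ\alpha_L^{-1}
\]
of the spin chain $\caA_{B_{2L}}$. By Proposition \ref{prop:anomaly}, $\Omega(\rho_{jl})=\Omega(\tau_{jl})$.

On $\caA_{B_{L/4}}$, the automorphism $\rho_{jl}$ agrees with the on-site automorphism $\beta'_{jl}$. It therefore preserves this algebra. It then also preserves the commutant, which is the algebra of the shell $B_{2L}\setminus B_{L/4}$.

Let $Y_j$ be the set of sites of the shell within distance $5r$ of $H_j$. The three sets $Y_j$ are at mutual distance of order $L$. The automorphism $\rho_{jl}$ has range at most $3r$, and it fixes all observables of the shell outside $Y_j\cup Y_l$. Hence it preserves $\caA_{Y_j}$ and $\caA_{Y_l}$ separately.

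The restriction of $\rho_{jl}$ to $\caA_{Y_j}$ is determined by $\alpha_L$ and by the action of $\hat\tau_{jl}$ near $Y_j$. There the cycle $z_{jl}$ coincides with $H_j$, and the cut-off involves only $Q_j$. So this restriction does not depend on $l$, and we call it $\rho_j$.

We have shown that $\rho_{jl}$ is the tensor product of $\rho_j$, $\rho_l$ and an on-site involution. Therefore $\Omega(\tau_{jl})=\Omega(\rho_j)\Omega(\rho_l)$. In the product over the three pairs, each sign $\Omega(\rho_j)$ occurs twice.
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}, item 1}

\begin{proof}
By Lemma \ref{lem:plane}, the symmetry \eqref{eq:model} is onsiteable on planes. By Lemma \ref{lem:minus}, the product of the three anomalies is $-1$ for every large $L$. By Lemma \ref{lem:blend}, the symmetry is not onsiteable.
\end{proof}

\section{A cubic symmetry that is not onsiteable}\label{sec:cubic}

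We now prove item 2 of Theorem \ref{thm:counter}. Let $d=3p+1$ and $G=\Z_N^3$. We use a cup product model of the type introduced in \cite{Yoshida}. Each $p$-simplex of $T$ carries two $\Z_N$ qudits, whose configurations are cochains $a_2$ and $a_3$. For a finite cocycle $z=(z_1,z_2,z_3)$, we set
\[
U(z)\ket{a_2,a_3}=\exp\Bigl(\frac{2\pi\ii}N\int z_1\cup a_2\cup\delta a_3\Bigr)\ket{a_2+z_2,\,a_3+z_3}.
\]
This is a homomorphism, since $\delta z_3=0$ and $\int z_1'\cup z_2\cup\delta a_3=0$ for finite cocycles $z'_1,z_2$.

The projection onto any $p$ of the coordinates is an order preserving simplicial map to the standard triangulation of $\R^p$. Pulling back a positively oriented $p$-simplex gives a cocycle $\zeta$ that represents a coordinate $k$-plane. It satisfies $\zeta\cup\zeta=0$ as a cochain, because $\R^p$ has no $2p$-simplices.

\begin{lemma}\label{lem:cubic-plane}
$U$ is onsiteable on planes.
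\end{lemma}

\begin{proof}
On the plane $\zeta$, the last two factors of $G$ act on-site. The first factor acts by the product over $d$-simplices $s$ of the commuting unitaries
\[
V_s=\exp\Bigl(\frac{2\pi\ii}N\,\epsilon(s)\,(\zeta\cup a_2\cup\delta a_3)(s)\Bigr),\qquad V_s^N=1 .
\]
Since $\zeta\cup\zeta=0$ and $\delta\zeta=0$, each $V_s$ is invariant under the last two factors. For each $s$ near the plane, add a $\Z_N$ qudit on which the first factor acts by the shift. The commuting gates $\sum_mV_s^m\otimes\ket m\bra m$ conjugate the product of the shifts to the stacked action of the first factor, and they commute with the other two factors.
\end{proof}

\begin{lemma}\label{lem:cubic}
$U$ is not onsiteable.
\end{lemma}

\begin{proof}
Use coordinates $(x_1,x_2,x_3,y)\in(\R^p)^3\times\R$. Let $\zeta_j$ be the cocycle as above for the plane $x_j=0$, and let $\vartheta$ be the indicator function of the vertices with $y\geq0$. Then $\delta\vartheta\cup\zeta_1\cup\zeta_2\cup\zeta_3$ is supported near the origin, and its integral is $\pm1$.

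Suppose that an FDQC $\alpha$ maps $U\otimes O$ to $O'$, with $O$ and $O'$ on-site. Let $\beta_j$ be the automorphism that $U\otimes O$ assigns to $\zeta_j$, placed in the $j$-th factor of $G$. Then $\beta_2$ and $\beta_3$ are commuting on-site automorphisms.

We restrict $\beta_1$ to the half-space $y\geq0$ in two ways.
\begin{itemize}
\item Restrict the on-site automorphism $\alpha\circ\beta_1\circ\alpha^{-1}$ to the sites with $y\geq0$, and conjugate back. The result $\gamma'$ commutes with $\beta_2$ and $\beta_3$, because the corresponding automorphisms of $O'$ commute site by site.
\item Replace $\zeta_1$ by $\vartheta\cup\zeta_1$ in the formula for $U$, and restrict the action of $O$ to the sites with $y\geq0$. The result $\gamma''$ commutes with $\beta_3$. Summation by parts gives $\beta_2\circ\gamma''\circ\beta_2^{-1}=\gamma''\circ\Ad Z$, where
\[
Z=\exp\Bigl(\pm\frac{2\pi\ii}N\int\delta\vartheta\cup\zeta_1\cup\zeta_2\cup a_3\Bigr)
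\]
is a formal product of clock matrices near the set $x_1=x_2=0$, $y=0$.
\end{itemize}
The QCA $D=(\gamma')^{-1}\circ\gamma''$ is the identity away from the set $x_1=0$, $y=0$. It satisfies
\begin{equation}\label{eq:D}
\beta_2\circ D\circ\beta_2^{-1}=D\circ\Ad Z,\qquad\beta_3\circ D\circ\beta_3^{-1}=D .
\end{equation}

We cannot assume that $D$ is a circuit along this set, so we truncate it by the doubling method of \cite{ANW}. Add a second copy of the spin system, on which the $\beta_j$ act trivially. Let $Y$ be a large cube centred at the origin. Let $S_Y$ be the unitary that swaps the two copies on $Y$, and put
\[
D_Y=(D\otimes\id)(S_Y)\,S_Y .
\]
Then $\Ad D_Y$ agrees with $D\otimes D^{-1}$ deep inside $Y$. It is the identity far outside $Y$ and away from the support of $D$. Its range is bounded independently of $Y$.

Let $Z_Y$ be the product of the factors of $Z$ in $Y$, and define local unitaries $J_2,J_3$ by
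\[
\beta_2(D_Y)=D_YZ_YJ_2,\qquad\beta_3(D_Y)=D_YJ_3 .
\]
By \eqref{eq:D}, $\Ad J_j$ is the identity deep inside $Y$. It is also the identity far outside $Y$, away from the support of $D$, and away from the plane $x_j=0$. So $J_j$ is supported near the part of $\partial Y$ on which $x_1=x_j=0$ and $y=0$.

In particular $|x_3|$ is large on the support of $J_2$, and $|x_2|$ is large on the support of $J_3$. For large $Y$ it follows that $\beta_3(J_2)=J_2$, that $\beta_2(J_3)=J_3$, and that $J_3$ commutes with $Z_YJ_2$. On the other hand, $\beta_3(Z_Y)=e^{\pm2\pi\ii/N}Z_Y$. Therefore
\[
\beta_3\beta_2(D_Y)=e^{\pm2\pi\ii/N}\,D_YJ_3Z_YJ_2=e^{\pm2\pi\ii/N}\,\beta_2\beta_3(D_Y).
\]
This contradicts $\beta_2\beta_3=\beta_3\beta_2$.
\end{proof}

Lemmas \ref{lem:cubic-plane} and \ref{lem:cubic} complete the proof of Theorem \ref{thm:counter}.

\appendix

\section{The anomaly of an involution on a spin chain}\label{app:anomaly}

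Let $\tau$ be a QCA of a spin chain with $\tau^2=\id$. It admits a restriction to a half-line, that is, a QCA $\tau^+$ that agrees with $\tau$ far to one side and with the identity far to the other side. Then $(\tau^+)^2=\Ad F$ for a local unitary $F$. Since $\tau^+$ commutes with its square,
\[
\tau^+(F)=\Omega(\tau)\,F
\]
for a phase $\Omega(\tau)$. Applying $\tau^+$ twice shows that $\Omega(\tau)=\pm1$. This sign is the class in $H^3(\Z_2,U(1))\simeq\Z_2$ of the Else--Nayak cocycle \cite{ElseNayak}. We use the following case of \cite[Theorem 2.1 and Proposition 3.2]{BolsChains}.

\begin{proposition}\label{prop:anomaly}
The sign $\Omega(\tau)$ does not depend on the choice of restriction. It is invariant under conjugation by FDQCs and multiplicative under stacking. It equals $1$ if $\tau$ preserves every single-site algebra.
\end{proposition}

\section{Facts from algebraic topology}\label{app:topology}

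\subsection{Higher cup products}

On a simplicial complex with ordered vertices, Steenrod's products $\cup_i$ \cite{Steenrod} are natural bilinear operations of degree $-i$. We have $\cup_0=\cup$ and $\cup_{-1}=0$. For cochains $u$ and $v$ of degrees $m$ and $n$,
\begin{equation}\label{eq:steenrod}
\delta(u\cup_iv)=(-1)^{m+n-i}\,u\cup_{i-1}v+(-1)^{mn+m+n}\,v\cup_{i-1}u+\delta u\cup_iv+(-1)^m\,u\cup_i\delta v .
\end{equation}
For a $p$-cocycle $z$ modulo $2$, the cocycle $z\cup_{p-j}z$ represents $\Sq^jz$. On the fundamental class of $K(\Z_2,p)$, the operation $\Sq^j$ is nonzero for $0\leq j\leq p$. One sees this by evaluating it on the product of the generators of $H^1((\RP^\infty)^p;\Z_2)$.

\subsection{The exterior square}

We refer to \cite{May} for simplicial abelian groups and the Dold--Kan correspondence. The following computation is classical, see \cite{DoldPuppe}. We include the short argument.

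\begin{lemma}\label{lem:RP}
Let $F=Z^p(\Delta^\bullet;\Z)$. Then $\pi_{p+j}\Alt F\simeq\widetilde H_j(\RP^p;\Z)$ for all $j\in\Z$. This group is $\Z_2$ if $0<j<p$ and $j$ is odd, it is $\Z$ if $j=p$ is odd, and it is zero otherwise.
\end{lemma}

\begin{proof}
The normalized complex of $F$ is $\Z$ in degree $p$. So $F$ is the reduced free abelian group on the simplicial sphere $S^p=\Delta^p/\partial\Delta^p$.

The group $\Alt F$ is obtained from the chains of $S^p\wedge S^p$, relative to the diagonal, by taking coinvariants of the swap twisted by the sign. The swap acts freely away from the diagonal. Hence $\pi_*\Alt F$ is the Borel--Moore homology of the space of unordered pairs of distinct points of $\R^p$, with coefficients in the sign local system.

That space is $\R^p\times(0,\infty)\times\RP^{p-1}$. We obtain $\pi_{p+j}\Alt F\simeq H_{j-1}(\RP^{p-1};\Z^{\mathrm{sign}})$. Finally, $\RP^p$ is the Thom space of the tautological line bundle over $\RP^{p-1}$, so the Thom isomorphism identifies this group with $\widetilde H_j(\RP^p;\Z)$.
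\end{proof}

\end{document}
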